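\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathcal{N}}
\newcommand{\Lip}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Flow}{Flow}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Finite state mean field games]{A short proof of existence and approximation for finite state mean field games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider continuous time mean field games with finitely many states and a compact set of actions. Cecchin and Fischer proved that these games have solutions in relaxed controls, and that every such solution yields symmetric $\epsilon_N$-Nash equilibria for the $N$-player game, open-loop as well as feedback, with $\epsilon_N\leq C/\sqrt{N}$. We give a short self-contained proof of both results. It rests on two applications of Gronwall's lemma. The first turns the limit model into a convex game on a fixed compact set, and the second handles all the $N$-player comparisons at once. The proof also shows that solutions exist in ordinary open-loop controls without any convexity assumption, and that the feedback result needs no Lipschitz continuity in the action.
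\end{abstract}

\maketitle

\section{Introduction}

The theory of mean field games, which goes back to \citet{LL07} and \citet{HMC06}, replaces a symmetric game with many players by a control problem for one player, together with a consistency condition. Two results are needed to justify this: the limit problem should have a solution, and a solution should tell the $N$ players how to play almost optimally.

For finite state spaces in continuous time, \citet{GMS13} studied these questions with a uniformly convex cost. \citet{CF20} removed all convexity assumptions. Under continuity alone they find solutions in relaxed open-loop and relaxed feedback controls (their Theorems~2 and~3). Their main result (Theorems~8 and~9) states that, under Lipschitz conditions, each solution provides $C/\sqrt N$-Nash equilibria in ordinary open-loop and feedback strategies. The proof uses tightness in the Skorokhod space, controlled martingale problems, a set-valued fixed point theorem and a chattering lemma for feedback controls. These are followed by four Gronwall estimates and a Wasserstein bound for empirical measures.

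Other proofs are available under more restrictive hypotheses. \citet{DGG19} take finitely many actions and Lipschitz rates. They write the control problem as a linear program and show that the set of optimal flows has a closed graph; their $N$-player result has no rate and concerns local deviations only. \citet{Ave21} allows compact action sets and obtains existence from the Bellman equation and a fixed point argument, again for Lipschitz rates. \citet{CW21} use backward stochastic differential equations, assuming a lower bound on the rates and a unique minimizer of the Hamiltonian.

Here we prove the four theorems of Cecchin and Fischer in their full generality. The argument is organized around the \emph{defect} of a control, which is its optimality gap plus the error in the mean field condition. There are three steps.

First, we add to the cost a large multiple of the residual in the Kolmogorov equation. The penalized cost is continuous and convex on a compact set that does not depend on the flow of measures, and it controls the defect. A control with zero defect then comes directly from Ky Fan's inequality. There is no best response correspondence and no Bellman equation.

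Second, we pass from relaxed to ordinary controls by drawing the action at random. Renewing the draw at each atom of the driving Poisson measure reproduces a relaxed feedback control \emph{exactly}, so no approximation is needed in open-loop form. Renewing it on a fine time grid gives feedback controls, whose defect is bounded by the penalized cost and a variance computation.

Third, we compare each of the $N$ players with a copy in the limit model only until the two first disagree. Up to that time they use the same action, so regularity in the state and in the action plays no role. One inequality then covers open-loop and feedback strategies, with or without a deviating player.

The ingredients have precedents. The reduction to relaxed feedback controls in Lemma~\ref{pen}(a) is the usual one; see \citet{Lac15}, \citet{CF20} and \citet{DGG19}. Exact penalties are classical in optimization \citep{Zan67}, and \citet{GHZ24} recast discrete time mean field games as optimization problems over occupation measures. Drawing actions at Poisson times is the idea behind the Poisson-related strategies of \citet{Piu18} and is close to uniformization \citep{Ser79}; our clock is the driving noise itself. The grid sampling is that of \citet{BT24}; see \citet{JOZ25} for error estimates for a related scheme. The coupling is the one of \citet{Szn91}, \citet{Gra92} and \citet{CF20}, estimated through the first disagreement time as is common for total variation bounds. Our contribution is the existence proof by exact penalization and the way these devices combine to replace the weak convergence theory of controlled processes.

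\subsection*{Structure of the paper}
Section~2 sets up the model. Section~3 introduces the penalized cost and proves existence of solutions. Section~4 constructs the approximate Nash equilibria, and Section~5 collects the conclusions. Numbered statements of \citet{CF20} refer to the arXiv version revised in December 2017.

\section{Description of the model}

\subsection{Notations and assumptions}

The state space is $\Sigma=\{1,\ldots,d\}$. We identify $\mathcal P(\Sigma)$ with the simplex $S\subset\mathbb R^d$, with vertices $e_1,\ldots,e_d$ and Euclidean norm $|\cdot|$. We fix a horizon $T$, an initial law $m_0\in S$, a compact metric space $A$ of actions, and a finite measure $\nu$ on a compact set $U\subset \mathbb R^d$. The jumps are given by a measurable function $f(t,x,u,a,p)$ on $[0,T]\times\Sigma\times U\times A\times S$ such that $x+f(t,x,u,a,p)\in\Sigma$. The running cost is $c(t,x,a,p)$ and the terminal cost is $\psi(x,p)$. The assumptions are those of \citet{CF20}:
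\begin{itemize}
\item[\textbf{(A)}] For each $x$, the map $(t,a,p)\mapsto f(t,x,\cdot,a,p)\in L^1(\nu)$ is continuous.
\item[\textbf{(A')}] In addition to (A),
\[
\int_U|f(t,x,u,a,p)-f(t,y,u,a,p')|\,\nu(du)\leq K_1(|x-y|+|p-p'|).
\]
\item[\textbf{(B)}] The functions $c$ and $\psi$ are continuous.
\item[\textbf{(B')}] In addition to (B),
\[
|c(t,x,a,p)-c(t,y,a,p')|+|\psi(x,p)-\psi(y,p')|\leq K_2(|x-y|+|p-p'|).
\]
\end{itemize}
Their conditions (A'') and (B'') ask also for Lipschitz continuity in $a$, with the same constants. We will not need them. Assumptions (A) and (B) are in force throughout.

The rows of the rate matrix are the vectors
\[
q(t,x,a,p):=\int_U\big(e_{x+f(t,x,u,a,p)}-e_x\big)\,\nu(du)\in\mathbb R^d .
\]
They satisfy $|q|\leq2\nu(U)$. Since $|e_x-e_y|\leq\sqrt2\,|x-y|$, assumption (A) makes $q$ continuous. Put $K:=2\nu(U)\sqrt d$, and let $\Lip$ be the set of $K$-Lipschitz flows $m:[0,T]\to S$ with $m(0)=m_0$. This set is convex, and it is compact in the uniform topology.

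Errors will be measured by
\[
\|h\|:=\int_0^T|h(t)|\,dt+|h(T)|.
\]
For bounded measurable $h,r\geq0$ and $L\geq0$, Gronwall's lemma gives
\begin{equation}\label{gronwall}
h(t)\leq r(t)+L\int_0^th(s)\,ds\quad\forall t\qquad\Longrightarrow\qquad\|h\|\leq(1+L)e^{LT}\|r\|.
\end{equation}
Indeed, $\int_0^Th\leq e^{LT}\int_0^Tr$ and $h(T)\leq r(T)+L\int_0^Th$.

By a \emph{Poisson measure} on a filtered probability space we mean a Poisson random measure on $(0,T]\times U$ with intensity $dt\,\nu(du)$, relative to the given filtration. All our point processes have finitely many atoms. Each state equation below therefore has a unique solution, obtained by going through the atoms in order of time.

\subsection{$N$-player game}

A filtered probability space carries independent Poisson measures $\N_1,\ldots,\N_N$ and i.i.d.\ $\mathcal F_0$-measurable initial states $\xi_1,\ldots,\xi_N$ with law $m_0$. The states evolve by
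\begin{equation}\label{Ndyn}
X_i(t)=\xi_i+\int_0^t\!\int_Uf\big(s,X_i(s^-),u,\alpha_i(s),\mu(s^-)\big)\,\N_i(ds,du),
\end{equation}
where $\mu(t):=\frac1N\sum_{i=1}^Ne_{X_i(t)}$. Player $i$ pays
\[
J_i^N:=E\left[\int_0^Tc(t,X_i(t),\alpha_i(t),\mu(t))\,dt+\psi(X_i(T),\mu(T))\right].
\]
An \emph{open-loop strategy} is a predictable $A$-valued process $\alpha_i$. A \emph{feedback strategy} is a measurable function $\gamma_i:[0,T]\times\Sigma^N\to A$, played as $\alpha_i(t)=\gamma_i(t,X_1(t^-),\ldots,X_N(t^-))$.

\begin{definition}
A vector of open-loop or of feedback strategies is an \emph{$\epsilon$-Nash equilibrium} if no player can lower her cost by more than $\epsilon$ by switching to a predictable $A$-valued process $\beta$, while the others keep their strategies.
\end{definition}

Deviations to feedback strategies are included, because they generate predictable processes.

\subsection{Mean field game}

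A \emph{relaxed control} consists of a filtered probability space, an $\mathcal F_0$-measurable $\xi$ with law $m_0$, a predictable $\mathcal P(A)$-valued process $\rho$, and its relaxed Poisson measure $\N_\rho$. The latter is a marked point process on $(0,T]\times U\times A$ with compensator $\nu(du)\rho_t(da)dt$. Given $m\in\Lip$, the state $X=X_{\rho,m}$ and the cost are
\begin{align*}
X(t)&=\xi+\int_0^t\!\int_{U\times A}f(s,X(s^-),u,a,m(s))\,\N_\rho(ds,du,da),\\
J(\rho,m)&=E\left[\int_0^T\!\int_Ac(t,X(t),a,m(t))\,\rho_t(da)\,dt+\psi(X(T),m(T))\right].
\end{align*}
We write $\Flow(X)$ for the map $t\mapsto E[e_{X(t)}]$, and $V(m)$ for the infimum of $J(\rho,m)$ over all relaxed controls.

We use three special classes of controls.
\begin{itemize}
\item An \emph{open-loop control} is a predictable $A$-valued process $\alpha$, given together with $\xi$ and a Poisson measure $\N$. It is the relaxed control $\rho=\delta_\alpha$, where $\N_\rho$ has an atom $(t,u,\alpha(t))$ for each atom $(t,u)$ of $\N$.
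\item A \emph{feedback control} is the case $\alpha(t)=\gamma(t,X(t^-))$, with $\gamma:[0,T]\times\Sigma\to A$ measurable.
\item A \emph{relaxed feedback control} is the case $\rho_t=\pi(t,X(t^-))$, where $\pi$ is a \emph{kernel}, that is, a measurable map $[0,T]\times\Sigma\to\mathcal P(A)$.
\end{itemize}
Controls of the first two kinds are called \emph{ordinary}. A feedback control $\gamma$ is also a relaxed feedback control, with kernel $\delta_\gamma$.

\begin{definition}
A \emph{solution of the mean field game} is a pair $(\rho,m)$, with $m\in\Lip$, such that $J(\rho,m)=V(m)$ and $\Flow(X_{\rho,m})=m$. The \emph{defect} of an arbitrary pair $(\rho,m)$ is
\[
D(\rho,m):=J(\rho,m)-V(m)+\|\Flow(X_{\rho,m})-m\|\geq0.
\]
\end{definition}

Flows of state processes are continuous (Lemma~\ref{pen}), so the solutions are exactly the pairs with zero defect.

\section{Mean field game solutions}

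\subsection{Realization of relaxed feedback controls}

Let $Z_1,Z_2,\ldots$ be independent and uniform on $[0,1]$. For every kernel $\pi$ there is a measurable $g:[0,T]\times\Sigma\times[0,1]\to A$ such that
\begin{equation}\label{sample}
g(t,x,Z_1)\ \text{ has law }\ \pi(t,x)\quad\text{for all }t,x;
\end{equation}
see \citet[Lemma~3.22]{Kal02}.

\begin{lemma}\label{real}
For every $m\in\Lip$ and every kernel $\pi$, there are a relaxed feedback control with kernel $\pi$ and an open-loop control that have the same state process and the same cost.
\end{lemma}

\begin{proof}
Take $\xi$, $\N$ and $(Z_k)$ independent. Let $(T_k,U_k)$ be the atoms of $\N$ in order of time, with $T_0=0$ and $T_k=\infty$ if there are fewer than $k$ atoms. Define $X$ and $\alpha$ recursively by
\begin{gather*}
\alpha(t)=g(t,X(t^-),Z_k)\quad\text{for }T_{k-1}<t\leq T_k,\\
X(t)=\xi+\int_0^t\!\int_Uf(s,X(s^-),u,\alpha(s),m(s))\,\N(ds,du).
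\end{gather*}
Suppose first that $\xi$ and all the $Z_k$ are revealed at time $0$. In the resulting filtration $\N$ is a Poisson measure and $\alpha$ is predictable, so $\alpha$ is an open-loop control with state $X$.

Suppose instead that $Z_k$ is revealed at time $T_k$. By the marking theorem, the points $(T_k,U_k,Z_k)$ form a Poisson random measure with intensity $dt\,\nu(du)\,dz$. The points $(T_k,U_k,\alpha(T_k))$ are their images under the predictable map $(t,u,z)\mapsto(t,u,g(t,X(t^-),z))$. By \eqref{sample}, they have compensator $\nu(du)\,\pi(t,X(t^-))(da)\,dt$. So $X$ is also the state of a relaxed feedback control with kernel $\pi$.

Finally, fix $t>0$ and condition on $\N$. This determines the index $k$ with $T_{k-1}<t\leq T_k$, and $X(t^-)$ becomes a function of $\xi,Z_1,\ldots,Z_{k-1}$, independent of $Z_k$. Hence the conditional law of $\alpha(t)$ given $X(t^-)$ is $\pi(t,X(t^-))$. Since $X(t)=X(t^-)$ almost surely, the two costs agree.
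\end{proof}

We denote the flow and the cost in Lemma~\ref{real} by $p^{\pi,m}$ and $J(\pi,m)$.

\subsection{The penalized cost}

For $p,m\in\Lip$ and a kernel $\pi$, consider the measure
\begin{equation}\label{theta}
\theta(dt,\{x\},da):=p_x(t)\,\pi(t,x)(da)\,dt
\end{equation}
on $[0,T]\times\Sigma\times A$. Define the residual in the Kolmogorov equation and the associated cost by
\begin{align*}
R(p,\pi,m)(t)&:=p(t)-m_0-\int\one_{\{s\leq t\}}\,q(s,x,a,m(s))\,\theta(ds,dx,da),\\
I(p,\pi,m)&:=\int c(t,x,a,m(t))\,\theta(dt,dx,da)+\sum_xp_x(T)\psi(x,m(T)).
\end{align*}
Let $L_0:=\sqrt d\,\max\{\sup|c|,\sup|\psi|\}$ and $M:=(1+L_0)(1+K)e^{KT}$. The \emph{penalized cost} is
\[
F(p,\pi,m):=I(p,\pi,m)+M\,\|R(p,\pi,m)\|.
\]

\begin{lemma}\label{pen}
Let $m\in\Lip$.
\begin{itemize}
\item[(a)] The flow of any relaxed control $\rho$ belongs to $\Lip$, and there is a kernel $\pi$ such that $\Flow(X_{\rho,m})=p^{\pi,m}$ and $J(\rho,m)=J(\pi,m)$. For a relaxed feedback control one can take its own kernel. In particular, $V(m)=\inf_\pi J(\pi,m)$.
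\item[(b)] For every kernel $\pi$ and every $p\in\Lip$,
\begin{equation}\label{key}
J(\pi,m)+\|p^{\pi,m}-p\|\leq F(p,\pi,m).
\end{equation}
If $p=p^{\pi,m}$, then $R(p,\pi,m)=0$ and $F(p,\pi,m)=I(p,\pi,m)=J(\pi,m)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X=X_{\rho,m}$ and $\bar p=\Flow(X)$. Define $\pi$ by
\[
\bar p_x(t)\,\pi(t,x)(\cdot)=E\big[\one_{\{X(t)=x\}}\rho_t(\cdot)\big],
\]
with a fixed arbitrary value where $\bar p_x(t)=0$. If $\rho$ is a relaxed feedback control, its own kernel satisfies this identity, and we use that kernel. Writing $e_{X(t)}-e_\xi$ as the sum of its jumps and compensating, we get
\[
\bar p(t)=m_0+E\int_0^t\!\int_Aq(s,X(s),a,m(s))\,\rho_s(da)\,ds.
\]
Thus $\bar p\in\Lip$ and $R(\bar p,\pi,m)=0$. By the definition of $\pi$, also $I(\bar p,\pi,m)=J(\rho,m)$. Applied to the control of Lemma~\ref{real}, this proves the last assertion of (b).

Now take any $\pi$ and any $p\in\Lip$. Subtracting $R(p^{\pi,m},\pi,m)=0$ from $R(p,\pi,m)$ gives
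\[
|p(t)-p^{\pi,m}(t)|\leq|R(p,\pi,m)(t)|+K\int_0^t|p(s)-p^{\pi,m}(s)|\,ds.
\]
By \eqref{gronwall},
\begin{equation}\label{stab}
(1+L_0)\,\|p-p^{\pi,m}\|\leq M\,\|R(p,\pi,m)\|.
\end{equation}
With $p=\bar p$ and the kernel defined above, this yields $\bar p=p^{\pi,m}$, and (a) follows. In general, $J(\pi,m)=I(p^{\pi,m},\pi,m)\leq I(p,\pi,m)+L_0\|p-p^{\pi,m}\|$, which together with \eqref{stab} gives \eqref{key}.
\end{proof}

Choosing $p=m$ in \eqref{key}, we see that every relaxed feedback control with kernel $\pi$ satisfies
\begin{equation}\label{defect}
D(\pi,m)\leq F(m,\pi,m)-V(m).
\end{equation}

\subsection{Existence of solutions}

We use the following form of the minimax inequality of \citet{Fan72}.

\begin{proposition}[Ky Fan]\label{fan}
Let $\K$ be a nonempty compact convex subset of a Hausdorff topological vector space. Let $\varphi:\K\times\K\to\mathbb R$ be continuous, concave in its second variable, and zero on the diagonal. Then there is $z\in\K$ such that $\varphi(z,z')\leq0$ for all $z'\in\K$.
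\end{proposition}

\begin{theorem}\label{exist}
Assume (A) and (B). Then the mean field game has a solution. Moreover, for every solution $(\rho,m)$ there are a relaxed feedback solution and an ordinary open-loop solution with the same flow $m$ and the same cost.
\end{theorem}

\begin{proof}
Let $\K$ be the set of pairs $z=(p,\theta)$, where $p\in\Lip$ and $\theta$ is a positive measure on $[0,T]\times\Sigma\times A$ with marginal $\theta(dt,\{x\},A)=p_x(t)dt$. By disintegration, these are exactly the pairs of the form \eqref{theta}. We use uniform convergence for $p$ and weak convergence for $\theta$. The marginal constraint is linear and closed, and $\theta$ has mass $T$ on a compact space. So $\K$ is nonempty, convex, compact and metrizable.

The quantities $I$ and $R$ depend on $(p,\pi)$ only through $z$, and they are affine in $z$. Hence $F=F(z,m)$ is convex in $z$.

It is also continuous on $\K\times\Lip$. Indeed, let $(z_n,m_n)\to(z,m)$. The integrands in $I$ and $R(t)$ converge uniformly, because $c$ and $q$ are uniformly continuous. Their limits are continuous outside the $\theta$-null set $\{s=t\}$. So $I$ and each $R(t)$ converge, and $\|R\|$ converges by bounded convergence.

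Apply Proposition~\ref{fan} to $\varphi(z,z'):=F(z,p)-F(z',p)$, where $p$ is the first component of $z$. We obtain $m\in\Lip$ and a kernel $\pi$ such that, for every kernel $\pi'$,
\[
F(m,\pi,m)\leq F(p^{\pi',m},\pi',m)=J(\pi',m).
\]
Thus $F(m,\pi,m)\leq V(m)$, and $D(\pi,m)=0$ by \eqref{defect}. The second assertion follows from Lemma~\ref{pen}(a) and Lemma~\ref{real}.
\end{proof}

The ordinary open-loop solution uses private randomness available at time $0$. This is allowed in \citet{CF20}, where the filtered space is part of the control.

\section{Approximation of the $N$-player game}

\subsection{Approximation by feedback controls}

Theorem~\ref{exist} provides open-loop controls with zero defect. For feedback controls we sample on a deterministic grid.

\begin{proposition}\label{grid}
Assume (A) and (B), and let $(\rho,m)$ be a solution of the mean field game. For every $\epsilon>0$ there is a feedback control $\gamma$ with $D(\gamma,m)\leq\epsilon$.
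\end{proposition}

\begin{proof}
By Lemma~\ref{pen}, there is a kernel $\pi$ with $R(m,\pi,m)=0$ and $I(m,\pi,m)=V(m)$. Take $g$ as in \eqref{sample}. Divide $[0,T]$ into $n$ intervals of equal length, and set $\gamma(t,x):=g(t,x,Z_k)$ on the $k$-th interval. Each value of $(Z_1,\ldots,Z_n)$ defines a feedback control. Averaging over these values, \eqref{sample} gives
\[
E\big[I(m,\delta_\gamma,m)\big]=V(m),\qquad E\big[R(m,\delta_\gamma,m)(t)\big]=0.
\]
Up to a constant, $R(m,\delta_\gamma,m)(t)$ is a sum of $n$ independent vectors, one for each interval, each of norm at most $KT/n$. Its second moment is therefore at most $K^2T^2/n$. Hence
\[
E\big[F(m,\delta_\gamma,m)\big]-V(m)\leq \frac{MKT(T+1)}{\sqrt n}.
\]
For large $n$, some value of $(Z_1,\ldots,Z_n)$ thus gives $F(m,\delta_\gamma,m)-V(m)\leq\epsilon$, and \eqref{defect} concludes the proof.
\end{proof}

\subsection{$\epsilon_N$-Nash equilibria}

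\begin{notation}
Let $\sigma$ be an ordinary control. We define a symmetric strategy vector $\sigma^N$ as follows. If $\sigma=\alpha$ is open-loop, the triples $(\alpha_i,\xi_i,\N_i)$ are independent copies of $(\alpha,\xi,\N)$. If $\sigma=\gamma$ is a feedback control, the pairs $(\xi_i,\N_i)$ are independent copies of $(\xi,\N)$, and $\gamma_i(t,x_1,\ldots,x_N):=\gamma(t,x_i)$. We set $\omega:=0$ in the first case, and in the second
\[
\omega:=\sup_{t,x,a,a',p}|c(t,x,a,p)-c(t,x,a',p)|.
\]
\end{notation}

\begin{theorem}\label{nash}
Assume (A') and (B'). Let $m\in\Lip$ and let $\sigma$ be an open-loop or feedback control. Then, for every $N$, the vector $\sigma^N$ is an $\epsilon$-Nash equilibrium with
\[
\epsilon=C\left(D(\sigma,m)+\frac1{\sqrt N}\right),
\]
where $C$ depends only on $T$, $d$, $K_1$, $K_2$ and $\omega$.
\end{theorem}

The main result of \citet{CF20} is contained in the following consequence.

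\begin{corollary}\label{main}
Assume (A') and (B'), and let $(\rho,m)$ be any relaxed or relaxed feedback solution of the mean field game. Let $\sigma$ be one of the following:
\begin{itemize}
\item[(i)] the open-loop solution of Theorem~\ref{exist}, which does not depend on $N$;
\item[(ii)] the feedback control of Proposition~\ref{grid}, with $\epsilon=1/\sqrt N$;
\item[(iii)] any open-loop or feedback control such that
\[
E\Big[\sup_t|X_{\sigma,m}(t)-X_{\rho,m}(t)|\Big]\leq\frac1{\sqrt N},\qquad|J(\sigma,m)-J(\rho,m)|\leq\frac1{\sqrt N}.
\]
\end{itemize}
Then $\sigma^N$ is an $\epsilon_N$-Nash equilibrium with $\epsilon_N\leq C'/\sqrt N$, where $C'$ depends only on $T$, $d$, $K_1$, $K_2$ and $\omega$.
\end{corollary}

Case (iii) covers the strategy vectors of Theorems~8 and~9 in \citet{CF20}. Cases (i) and (ii) show, independently of that paper, that every solution produces equilibria of both kinds.

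\begin{remark}
Under (B'') we have $\omega\leq K_2\diam(A)$. The diameter is not listed among the parameters of the constant in Theorem~9 of \citet{CF20}, although it appears in the proof, and some such dependence is necessary. Take $d=3$, $m_0=(\frac12,\frac12,0)$, $A=[0,\ell]$, $c=a$ and $\psi=0$. Let the only jumps be to state $3$, at rate $|p_1-p_2|$. Then $m\equiv m_0$ and $\gamma(t,x)=\ell\,\one_{\{x=3\}}$ form a solution, and $K_1$, $K_2$ do not depend on $\ell$. For fixed $N$, each player spends a positive expected time in state $3$, so switching to the action $0$ gains an amount proportional to $\ell$.
\end{remark}

\subsection{Proofs of the results}

\begin{proof}[Proof of Theorem~\ref{nash}]
Write the action of player $i$ as $a_i(t,X_i(t^-))$, where $a_i(t,x):=\alpha_i(t)$ in the open-loop case and $a_i(t,x):=\gamma(t,x)$ in the feedback case. The argument is the same for every player, so we let player $1$ be the one who may deviate. If she does, we put $a_1(t,x):=\beta(t)$. The estimates below hold whether or not she deviates.

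Let $X_1,\ldots,X_N$ solve \eqref{Ndyn}, and define
\[
Y_i(t)=\xi_i+\int_0^t\!\int_Uf\big(s,Y_i(s^-),u,a_i(s,Y_i(s^-)),m(s)\big)\,\N_i(ds,du).
\]
The processes $Y_2,\ldots,Y_N$ are independent copies of $X_{\sigma,m}$. Denote their flow by $p$, and set $h(t):=E|\mu(t)-m(t)|$.

\textbf{First disagreement.} Suppose that $X_i(t)\neq Y_i(t)$. The two paths first differ at an atom $(s,u)$ of $\N_i$ with $s\leq t$. Just before $s$ they are in the same state $y=Y_i(s^-)$, and so they use the same action $a=a_i(s,y)$. Their jumps are different integers, hence
\[
|f(s,y,u,a,\mu(s^-))-f(s,y,u,a,m(s))|\geq1 .
\]
The left-hand side, with $y$ and $a$ as indicated, is a predictable function of $(s,u)$. Its integral against $\N_i$ over $(0,t]\times U$ dominates $\one_{\{X_i(t)\neq Y_i(t)\}}$. Taking expectations and using (A'), we get, for every $i$,
\begin{equation}\label{first}
P\big(X_i(t)\neq Y_i(t)\big)\leq K_1\int_0^th(s)\,ds.
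\end{equation}

\textbf{Empirical measure.} At each time $t$,
\[
\mu-p=\frac1N(e_{X_1}-p)+\frac1N\sum_{i\geq2}(e_{X_i}-e_{Y_i})+\frac1N\sum_{i\geq2}(e_{Y_i}-p).
\]
The first term has norm at most $\sqrt2/N$, and the second is controlled by \eqref{first}. In the third, the summands are independent and centered with second moment $1-|p|^2\leq1$, so its expected norm is at most $1/\sqrt N$. Therefore
\[
h(t)\leq|p(t)-m(t)|+\frac3{\sqrt N}+2K_1\int_0^th(s)\,ds.
\]
Since $\|p-m\|\leq D(\sigma,m)$, \eqref{gronwall} gives
\begin{equation}\label{emp}
\|h\|\leq\eta:=3(T+1)(1+2K_1)e^{2K_1T}\left(D(\sigma,m)+\frac1{\sqrt N}\right).
\end{equation}

\textbf{Costs.} The process $a_1(t,Y_1(t^-))$ is an open-loop control for the limit model, on the filtered space of the $N$-player game, and its state is $Y_1$. Let $\bar J$ be its cost against $m$. Put $B:=K_2d+\omega$. By (B'), the running costs in $J_1^N$ and $\bar J$ differ at almost every time by at most
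\[
K_2|\mu(t)-m(t)|+B\,\one_{\{X_1(t)\neq Y_1(t)\}},
\]
and the same bound at $t=T$ holds for the terminal costs. By \eqref{first} and \eqref{emp},
\[
|J_1^N-\bar J|\leq C_0\,\eta,\qquad C_0:=K_2+(T+1)BK_1 .
\]
If player $1$ does not deviate, then $\bar J=J(\sigma,m)\leq V(m)+D(\sigma,m)$. If she does, then $\bar J\geq V(m)$. Her gain is thus at most $D(\sigma,m)+2C_0\eta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main}]
The defect is $0$ in case (i) and at most $1/\sqrt N$ in case (ii). In case (iii), we have $J(\rho,m)=V(m)$ and $\Flow(X_{\rho,m})=m$. The inequality $|e_x-e_y|\leq\sqrt2|x-y|$ then gives $D(\sigma,m)\leq(1+\sqrt2(T+1))/\sqrt N$. In each case Theorem~\ref{nash} applies.
\end{proof}

\section{Conclusions}

We have proved the following.
\begin{enumerate}
\item Under (A) and (B), the mean field game has a solution. The flow and cost of any solution are attained by a relaxed feedback control and by an ordinary open-loop control (Theorem~\ref{exist}). They are approximated by ordinary feedback controls (Proposition~\ref{grid}).
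\item Under (A') and (B'), an ordinary control with defect $D$ yields a symmetric $C(D+N^{-1/2})$-Nash equilibrium (Theorem~\ref{nash}). Every solution therefore yields $C'/\sqrt N$-Nash equilibria in open-loop strategies and in decentralized feedback strategies (Corollary~\ref{main}).
\end{enumerate}
We have not revisited the separate results of \citet[Section~4]{CF20} on exact feedback solutions and uniqueness, which require further assumptions.

\end{document}
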